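# Many-Tiered Cascades in Networks with Few Communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a threshold cascade on a sparse random network with $k$ communities. Two communities are known to produce two tiers of activity, each tier being the activation of one community. We prove that the number of tiers can be far larger than the number of communities. For any threshold $H\ge2$ there are undirected networks with $O(\log^2M)$ communities in which the cascade consists of $M$ nearly equal and equally spaced tiers. Thus $k$ communities can produce $2^{c\sqrt k}$ tiers. More generally, any continuous nondecreasing curve can be approximated by the normalized time course of a cascade. The results hold for the quenched random graph in the limit of large size.

## I. Introduction

Many collective phenomena can be described as activity spreading over a network. In threshold models a node changes its state once enough of its neighbors have done so, and a small set of seeds may then start a cascade [1]. Real networks often consist of communities [2], and it is natural to ask how this structure shows in the time course of the cascade.

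Multiple peaks caused by the mixing of subpopulations were found early in epidemic models [3]. For threshold cascades, Galstyan and Cohen [4] used simulations and an annealed approximation to show that two loosely coupled communities can activate at well separated times. They called this two-tiered dynamics. Gleeson [5] extended the theory to any number of communities, and rigorous results on cascade sizes and thresholds followed [6,7]. Wu *et al.* [8] found up to two jumps of the final size in networks with two communities. Related multistage transitions occur in hierarchical [9], modular multiplex [10] and core–periphery [11] networks. In these examples each stage belongs to a structural part of the network. We know of no earlier threshold cascade on a random block network with more tiers than communities.

The aim of this paper is to determine what time courses the model of Ref. [4] can produce. We show that, up to a delay and a change of scales, monotonicity is the only restriction. We also bound the number of communities needed for a given curve. For a staircase with $M$ steps the bound is $O(\log^2M)$, in place of one community per step.

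The construction makes groups of communities compute minima and maxima, and it borrows several ideas. Monotone functions were represented by minima and maxima in Ref. [12]. Repeated folding as a source of exponentially many linear pieces is used in Ref. [13], and a similar doubling occurs in network flows [14]. The role of combining convex and concave responses when all weights are positive is discussed in Ref. [15]. The critical point with exponent $1/3$ that we use is known in bootstrap percolation [16]. Our contribution is to carry out such computations at logarithmic cost, with one fixed threshold, undirected edges and no external driving.

## II. Model

Consider $N$ nodes divided into communities $0,\dots,k-1$ of relative sizes $\alpha_i>0$. Nodes of types $i$ and $j$ are linked independently with probability $z_{ij}/(\alpha_jN)$, where

$$\alpha_iz_{ij}=\alpha_jz_{ji}.$$

Thus $z_{ij}$ is the mean number of $j$-neighbors of an $i$-node. The seeds are the nodes of community $0$. A passive node with at least $H\ge2$ active neighbors activates at unit rate and then stays active.

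Let $G(x)=1-\sum_{n<H}e^{-x}x^n/n!$. The annealed equations of Ref. [4] read

$$\dot\rho_i=-\rho_i+G\Big(\sum_jz_{ij}\rho_j\Big),\qquad \rho_i(0)=0\quad(i\ge1),\qquad\rho_0\equiv1. \tag{1}$$

The total active fraction is $\rho=\sum_i\alpha_i\rho_i$. Each $\rho_i$ is nondecreasing, because the rates $\dot\rho_i$ start nonnegative and obey a linear system with nonnegative off-diagonal coefficients.

Equation (1) is exact for the quenched graph as $N\to\infty$. We recall the standard argument. Give each node $v$ an independent unit exponential delay $E_v$, so that it activates a time $E_v$ after its $H$-th neighbor does. Let $t_v$ be its activation time, and let $t_v^R\ge t_v$ be the corresponding time when the process is confined to the ball of radius $R$ about a node $v_0$.

If $t_v<t_v^R$ at an interior node $v$, then one of its first $H$ active neighbors $v'$ satisfies $t_{v'}<t_{v'}^R$ and $t_{v'}\le t_v-E_v$. Hence confinement changes the state of $v_0$ at time $t$ only if some self-avoiding path of length $R$ from $v_0$ has total delay at most $t$. The expected number of such paths is at most $(dt)^R/R!$, where $d$ bounds the mean degrees.

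The balls about two random nodes converge to independent multitype Poisson trees [17]. The active fractions therefore converge in probability to the activation probabilities of the roots. Until a root activates, its subtrees evolve independently, so

$$\rho_i(t)=\int_0^te^{-(t-t')}\,G\Big(\sum_jz_{ij}\rho_j(t')\Big)dt',$$

which is Eq. (1). By monotonicity the convergence is uniform on bounded time intervals.

*Main result.* A **circuit** with $s$ gates is a sequence of functions $F_0(\theta)=\theta,F_1,\dots,F_s$ on $[0,1]$. Each $F_i$ with $i\ge1$ is the minimum or the maximum of two terms. A term is either $b$ or $F_j+b$, with $j<i$ and a constant $|b|\le1$. We require $|F_i|\le1$, $F_s(0)=0$ and $F_s(1)=h>0$, and we put $F=F_s/h$. Every $F_i$ is nondecreasing and 1-Lipschitz.

**Theorem.** *Fix $H\ge2$. For every circuit and every $0<\varepsilon\le1/2$ there are an undirected network with*

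$$k\le C\,s\log\frac{s}{h\varepsilon}$$

*communities and times $T,\Delta>0$ such that*

$$\left|\frac{\rho(t)}{\rho(\infty)}-F(\theta(t))\right|\le\varepsilon\qquad\text{for all }t\ge0. \tag{2}$$

*Here $\theta(t)$ is $(t-T)/\Delta$ truncated to $[0,1]$. All communities have the same internal connectivity $z_{ii}=z_*$. The constants $C$ and $z_*$ depend only on $H$.*

Before proving the theorem, we apply it to tiers. Start from $U_0=\theta$ and $V_0=0$, and set

$$U_{j+1}=\max(U_j-b_j,\,V_j+b_j),\qquad V_{j+1}=\min(U_j-b_j,\,V_j+b_j),$$

where $b_j=2^{-j-2}$. The sum $U_j+V_j=\theta$ is conserved, while the difference obeys $D_{j+1}=|D_j-2^{-j-1}|$. For $j\ge1$, therefore, $D_j$ is a zigzag between $2^{-j}$ and $0$ with $2^j$ pieces of slopes $-1,+1,-1,\dots$

Let $M=2^n$ with $n\ge1$, and let $S=2U_{n+1}-2^{-n-1}$. This function fixes the multiples of $1/M$. Between consecutive multiples it is constant on the first half of the interval and has slope 2 on the second half. Its $\ell$-th iterate $S^{\circ\ell}$ is a staircase with $M$ equal steps, each rising during the last fraction $2^{-\ell}$ of its period.

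The function $S/2$ takes $2n+3$ gates. Concatenating $\ell$ copies, with the constants halved from one copy to the next, gives $2^{-\ell}S^{\circ\ell}$. We apply the theorem with $s=\ell(2n+3)$, $h=2^{-\ell}$ and $\varepsilon=2^{-\ell}/M$.

**Corollary.** *For $M=2^n$ and $\ell\ge2$ there is an undirected network with*

$$k=O\big(\ell n(n+\ell)\big)$$

*communities whose cascade passes through $M$ consecutive periods of equal length, each a pause followed by a burst. A burst lasts a fraction $2^{-\ell}$ of its period and contains a fraction $(1\pm2^{1-\ell})/M$ of the whole cascade. A pause contains a fraction at most $2^{1-\ell}/M$.*

The mean activation rate in any burst exceeds that in any pause by a factor of at least $(2^\ell-1)(2^\ell-2)/2$. Hence $d\rho/dt$ has at least $M$ separated peaks. For fixed $\ell$ and large $k$, networks with at most $k$ communities can thus have $2^{c\sqrt k}$ tiers, with $c=c(H,\ell)>0$.

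Arbitrary curves are also covered. Let $f$ be nondecreasing and $B$-Lipschitz, with $f(0)=0$ and $f(1)=1$. The circuit

$$\max_{0\le j\le J}\ \min\Big\{\frac{f(j/J)}{B},\ \theta-\frac jJ+\frac{f(j/J)}B\Big\}$$

equals $f/B$ at the points $j/J$, so its normalized output is within $B/J$ of $f$. Such functions $f$ are uniformly dense among continuous nondecreasing curves with these endpoints.

The rest of this section proves the theorem. Constants in $O(\cdot)$ depend only on $H$.

*A single community.* The derivative $G'(x)=e^{-x}x^{H-1}/(H-1)!$ has a unique maximum, at $x_*=H-1$. Put

$$z_*=1/G'(x_*),\qquad\Lambda(x)=x-z_*G(x).$$

Then $\Lambda$ increases strictly from $0$ to $\infty$. A community with internal connectivity $z_*$ and external input $\lambda=\sum_{j\ne i}z_{ij}\rho_j$ therefore has the unique steady state

$$\Gamma(\lambda)=G(\Lambda^{-1}(\lambda)).$$

Let $\lambda_*=\Lambda(x_*)>0$ and $\rho_*=G(x_*)$. We have $\Lambda'(x_*)=\Lambda''(x_*)=0$ and $\Lambda'''(x_*)=1/(H-1)$. Expanding at $0$, $x_*$ and $\infty$ gives

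$$\Gamma(\lambda)=\frac{\lambda^H}{H!}\,[1+O(\lambda)],\qquad\lambda\to0, \tag{3}$$

$$\Gamma(\lambda_*(1+w))=\rho_*+c_0w^{1/3}[1+O(|w|^{1/3})],\qquad w\to0, \tag{4}$$

$$1-\Gamma(\lambda)=c_1\lambda^{H-1}e^{-\lambda}[1+O(1/\lambda)],\qquad\lambda\to\infty. \tag{5}$$

Here $c_0,c_1>0$, and $w^{1/3}$ is the real cube root. Since $\Lambda'(x)$ is at least a positive constant times $\min\{(x-x_*)^2,1\}$, we also have

$$|\Gamma(\lambda)-\Gamma(\lambda')|=O(|\lambda-\lambda'|^{1/3}) \tag{6}$$

for all nonnegative inputs.

Away from the steady state, put $x=\lambda+z_*\rho_i$. Equation (1) gives $\Lambda(x)=\lambda-z_*\dot\rho_i$, and so the exact identity

$$\rho_i=\Gamma(\lambda-z_*\dot\rho_i)-\dot\rho_i. \tag{7}$$

*Chains of communities.* We first examine a simplified system in which each community receives input only from communities with smaller labels. The reverse couplings will be restored at the end. The seeds can supply any nonnegative constant input.

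Fix a small $\eta>0$. To a community we attach a constant offset $r\in[0,1]$ and a constant amplitude $\kappa>0$, and we say that it **carries** the value $f=(\rho_i-r)/\kappa$. We call it **standard** if $\kappa\ge\eta^4$. All values and terms below have modulus less than 10. We need four constructions, described in the steady state.

**(i) Amplification.** Suppose that a community carries $f$ with $\kappa<\eta^4$. Put $w_0=\min(\kappa/\eta,\eta^6)$, and give a new community the input

$$\lambda_*[1+w_0(1+\eta f)].$$

This requires a coupling $\lambda_*\eta w_0/\kappa\le\lambda_*$ to the old community, so the remaining seed term is nonnegative. By Eq. (4) the new activity is

$$\rho_*+c_0w_0^{1/3}\,[1+\eta f/3+O(\eta^2)].$$

The new community thus carries $f+O(\eta)$, with amplitude

$$\kappa'=c_0\eta w_0^{1/3}/3\ \ge\ \min(\kappa^{7/12},\eta^4).$$

After $O(\log\log(1/\kappa))$ such steps we reach a standard community. By Eq. (7), each step remains valid away from the steady state if the rate of the new community is at most $\eta^2w_0=\eta\min(\kappa,\eta^7)$.

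**(ii) Logarithm.** Let $w_0$ now denote the activity of one community, or the mean activity of two, minus a constant in $[0,1]$. Suppose that

$$w_0=\pm\exp(-L\pm pf),$$

with the same sign in both places and constants $0\le L\le\eta^{-7}$ and $1\le p\le1/\eta$. We recover $f$ as follows.

Attach a chain whose $(j+1)$-st community has input $\lambda_*(1+\eta^6w_j)$ and activity $\rho_*+w_{j+1}$. The seed terms are positive, all $w_j$ have the same sign, and $|w_j|\le1$. Equation (4) gives

$$\log|w_{j+1}|=\tfrac13\log|w_j|+\log(c_0\eta^2)+O(\eta^2).$$

Let $m$ be the least integer with $3^m\ge p/\eta$, and put $\mu=p/3^m\in(\eta/3,\eta]$. The errors sum geometrically, so

$$w_m=\pm A\exp(\pm\mu f+O(\eta^2))=\pm A+A\mu\,[f+O(\eta)],$$

where

$$\log A=-3^{-m}L+\tfrac32(1-3^{-m})\log(c_0\eta^2).$$

The offset $\rho_*\pm A$ lies in $(0,1)$, and the amplitude $A\mu$ is at least $\exp(-\eta^{-7})$. Applying (i), we obtain a standard community carrying $f+O(\eta\log(1/\eta))$. In total we have used $O(\log(1/\eta))$ communities.

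**(iii) Exponential.** Let $\varphi$ be a term $b$ or $f+b$, where $f$ is carried by a standard community. For any $x_0>0$ and $0<\nu\le\eta^5$, a new community can be given the input $x_0(1+\nu\varphi)$. Indeed, the required coupling is at most $\eta x_0$, so the seed term is positive.

Given $1\le p\le1/\eta$, let $m$ be the least integer with $H^m\ge p\eta^{-5}$. Take $\nu=p/H^m$ and $x_0=\eta^{10}$. Continue this community into a chain of length $m$, in which each input equals the previous activity. All inputs are at most $2\eta^{10}$, so Eq. (3) gives

$$\log\Gamma(\lambda)=H\log\lambda-\log H!+O(\eta^{10})$$

at every step. The last activity is therefore

$$\exp\big(-L+p[\varphi+O(\eta^5)]\big), \tag{8}$$

where

$$L=10H^m\log(1/\eta)+\frac{H^m-1}{H-1}\log H!\ \le\ \eta^{-7}.$$

**(iv) Gates.** Let $\varphi_1,\varphi_2$ be two terms. Apply (iii) to each with $p=1/\eta$. The mean of the two resulting activities is

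$$\exp\big(-L+\eta^{-1}[\max(\varphi_1,\varphi_2)+O(\eta)]\big),$$

so (ii) recovers the maximum.

For the minimum, give two communities the inputs $\eta^{-6}(1+\eta^5\varphi_1)$ and $\eta^{-6}(1+\eta^5\varphi_2)$. By Eq. (5), their mean activity minus 1 is

$$-\exp\big(-L-\eta^{-1}[\min(\varphi_1,\varphi_2)+O(\eta)]\big),$$

with a constant $0\le L\le\eta^{-7}$. Again (ii) applies.

Either gate uses $O(\log(1/\eta))$ communities, has a standard output, and makes an error $O(\eta\log(1/\eta))$. In all four constructions, the total coupling of a community to earlier non-seed communities is at most $\eta^{-5}$.

*Evaluating the circuit.* Choose

$$\sigma=(h\varepsilon/C_1)^2,\qquad\eta=(\sigma/s)^3,$$

where $C_1=C_1(H)$ is large. Then $s\eta\log(1/\eta)=O(\sigma^2)$.

Suppose that a standard community carries a value $u$ with $|u|\le2$ and

$$\min(u,\sigma)=\sigma\theta+O(\sigma^2) \tag{9}$$

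for some $\theta\in[0,1]$. Attach the gate $\min(u,\sigma)$, followed by the given circuit with all its constants multiplied by $\sigma$. Minima and maxima are 1-Lipschitz in the maximum norm, so the errors at most add. The last gate carries $f=\sigma F_s(\theta)+O(\sigma^2)$, with some offset $r$ and amplitude $\kappa$.

We must still remove the offset. Put $q=f+\sigma^{3/2}$, so that $\sigma^2\le q\le1$. The activity of the last gate minus the constant $r-\kappa\sigma^{3/2}$ equals $\kappa q$. Apply (ii) with $L=\log(1/\kappa)$ and $p=H\log(\sigma^{-2})$ to obtain the value $(\log q)/p$. Then apply (iii) with $p/H$ in place of $p$. By Eq. (8), the resulting activity is

$$\hat\rho=e^{-L'}q^{1/H}\,[1+O(\eta\log^2(1/\eta))],\qquad L'\le\eta^{-7}.$$

Consequently

$$\hat\rho^{\,H}=y_0\,[F_s(\theta)+O(\sqrt\sigma)],\qquad y_0=\sigma e^{-HL'}. \tag{10}$$

We call the communities attached in this step the **processor**. Their number is $K=O(s\log(1/\eta))$.

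*Time dependence.* The value $u$ must be generated by the cascade itself, and it must change slowly enough for the processor to follow. Put

$$\zeta=\exp(-3^K\eta^{-8}),\qquad T=\zeta^{-3/2},\qquad\Delta=2\sigma T.$$

Let community 1 receive the constant input $\lambda_*$ from the seeds. Its deficit $w=\rho_*-\rho_1$ decreases to zero and obeys $\dot w=-c_2w^3[1+O(w)]$, with $c_2>0$. Integration gives $w^{-2}=2c_2t+O(\sqrt t)$. With amplitude $w(T)$ and offset $\rho_*-w(T)$, this community carries

$$1-\frac{w(t)}{w(T)}=1-\sqrt{T/t}+O(T^{-1/2}),\qquad t\ge T.$$

This value satisfies Eq. (9) with $\theta=\theta(t)$.

Its amplitude is of order $\zeta^{3/4}$. By (i), another $O(\log\log(1/\zeta))=O(s\log(1/\eta))$ communities make it standard. We feed the result into the processor. Let $m$ be the label of the last processor community, and add an auxiliary variable $y$ defined by

$$\dot y=-y+\rho_m^H,\qquad y(0)=0. \tag{11}$$

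Put $k=m+2$. Then $k=O(s\log(s/h\varepsilon))$, as the theorem requires.

Call a time **quiet** if $\dot\rho_1,\dots,\dot\rho_m$ and $\dot y$ are all at most $\zeta$. These variables are nondecreasing and bounded by 1. Hence every interval of length $k/\zeta$ contains a quiet time.

Consider a quiet time $t\ge T$. All amplitudes in the amplifying chain are at least $w(T)\gg\zeta/\eta$, and $\zeta\le\eta^8$, so the rate condition in (i) holds. The chain adds an error $O(s\eta\log(1/\eta))=O(\sigma^2)$. The input $u$ of the processor therefore satisfies Eq. (9).

Compare the processor with its steady state for this value of $u$. Let $e_i$ be the largest discrepancy among its first $i$ communities, with $e_0=0$. Equations (6) and (7) give

$$e_i\le\max\Big\{e_{i-1},\ \zeta+O\big((z_*\zeta+\eta^{-5}e_{i-1})^{1/3}\big)\Big\}.$$

By induction $e_i\le\eta^{-3}\zeta^{3^{-i}}$, and hence $e_K\le\eta^{-3}\exp(-\eta^{-8})$. Both $e_K$ and $\zeta$ are much smaller than $\sqrt\sigma\,y_0$. Since $y=\rho_m^H-\dot y$, Eq. (10) yields

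$$y(t)=y_0\,[F_s(\theta(t))+O(\sqrt\sigma)]. \tag{12}$$

Over an interval of length $k/\zeta$, the function $F_s(\theta(t))$ changes by at most $k/(\zeta\Delta)\le\sqrt\sigma$. Every $t\ge T+k/\zeta$ lies between two quiet times within this distance, so monotonicity extends Eq. (12) to all such $t$. At earlier times both $y/y_0$ and $F_s(\theta(t))$ lie between $0$ and $O(\sqrt\sigma)$. Thus Eq. (12) holds on $[0,\infty]$, and for large $C_1$,

$$\left|\frac{y(t)}{y(\infty)}-F(\theta(t))\right|=O(\sqrt\sigma/h)\le\frac\varepsilon2. \tag{13}$$

*Undirected edges.* Keep all the parameters above fixed. Take a small $\omega>0$ and put $\delta=\omega^{4m}$. Add a last community $m+1$, with internal connectivity $z_*$ and the single external coupling $z_{m+1,m}=\delta$. Up to a common normalization, choose the sizes

$$\alpha_i\propto\omega^i\quad(0\le i\le m),\qquad\alpha_{m+1}\propto\delta^{-H-1/2}.$$

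Define the reverse couplings by $z_{ji}=z_{ij}\alpha_i/\alpha_j$ for $j<i$, and set $z_{00}=z_*$. The network is now undirected.

Reverse couplings have no effect on the seeds, and for $1\le j<i\le m$ we have $z_{ji}\le\omega z_{ij}$. Equations (3) and (7) give $\rho_{m+1}\le\Gamma(\delta)\le2\delta^H/H!$. The input returned to community $m$ is therefore at most $\delta^{1/2}\omega^{-m}=\omega^m$. The variable $y_\omega=H!\,\delta^{-H}\rho_{m+1}\in[0,2]$ obeys

$$\dot y_\omega=-y_\omega+\rho_m^H+O(\delta).$$

As $\omega\to0$, the vector field for $(\rho_1,\dots,\rho_m,y_\omega)$ thus converges uniformly to that of the simplified system with Eq. (11). By Gronwall's inequality, the solutions converge on bounded time intervals.

Their final states converge too. Any limit point of these states is a steady state of the simplified system, and that steady state is unique. Since all solutions are monotone, $y_\omega\to y$ uniformly on $[0,\infty]$.

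Finally, $\rho(t)$ is a constant multiple of $y_\omega(t)+O(\delta^{1/2})$. Hence $\rho(t)/\rho(\infty)\to y(t)/y(\infty)$ uniformly. For small $\omega$, Eq. (13) implies Eq. (2). This completes the proof. $\square$

## III. Summary

We have shown that the two-tiered dynamics of Ref. [4] is the simplest case of a much richer behavior. With one threshold, one internal connectivity and all seeds in one community, the normalized cascade can approximate any continuous nondecreasing curve. A staircase with $M$ equal tiers needs only $O(\log^2M)$ communities. No community in the construction is bistable for a fixed input, so a tier need not be the ignition of a community. In particular, the number of peaks of an activation curve is not a lower bound on the number of communities.

The networks are finely tuned. Some pairs of communities are strongly coupled, the delay $T$ is very long, and $N$ must be large compared with all other parameters. In the undirected case the cascade reaches a positive but very small fraction of the nodes.

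This last restriction disappears for directed networks, where the sizes can be chosen freely. Let the last community contain almost all nodes and have no internal links, and give it the input $A\rho_m/\rho_m(\infty)$ for a constant $A\ge1$. The function $x\mapsto G(Ax^{1/H})$ has derivative $A^He^{-Ax^{1/H}}/H!$, which is bounded above and below by positive constants on $[0,1]$. The argument with quiet times shows that the activity of this community is $G(AF^{1/H})+O(A^H\varepsilon)$. For the staircase and large $A$, with $\varepsilon$ a sufficiently small multiple of $1/M$, the cascade covers nearly the whole network, and each tier contains a fraction of order $1/M$ of all nodes.

We have not proved an upper bound on the number of tiers. It remains open whether $2^{c\sqrt k}$ can be improved to $2^{ck}$, and how many tiers are possible when all couplings between communities are weak.
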